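\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Exact tricritical point and onset of manifold mixing for polar solitons\\
in spin-orbit coupled spin-1 condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a complete nonlinear stability criterion for the helical polar soliton of a
one-dimensional spin-1 condensate with spin-orbit coupling $\alpha\ne0$ and attractive
density interaction $c_0<0$. Let $\gamma=c_2/c_0$. The soliton is stable for
$\gamma\le0$ and unstable for $\gamma\ge1$. In between, the stability boundary is
$\alpha^2=c_0^2(s^2-1)/4$, where $s(s+1)=2+4\gamma$. Our main result is global. The
soliton is the ground state at zero magnetization all the way down to this boundary if
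and only if $\gamma\le\gamma_*\approx0.67$, a tricritical value given by an explicit
equation in gamma functions. Beyond $\gamma_*$ the ground state changes discontinuously
and the soliton has a metastable window. The same number decides the stability on the
boundary itself. Arbitrarily small perturbations generate a finite ferromagnetic fraction
exactly in the unstable region.
\end{abstract}
\maketitle

\section{Introduction}

Synthetic spin-orbit coupling (SOC) \cite{Lin} ties the spin of a Bose-Einstein condensate
to its motion. In an attractive spin-1 gas it competes with the spin-exchange interaction,
which favors either the polar or the ferromagnetic manifold \cite{KU}. A bright soliton is
a natural place to study this competition, because its density profile is free to adjust
to its spin state.

Liu and Yang \cite{LY} found exact static and moving polar solitons of this system. They
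identified the static one as the ground state by imaginary-time evolution, and they reported
a small oscillating spin polarization, which they interpreted as manifold mixing \cite{Oh}.
Variational and numerical studies then found polar ground states for antiferromagnetic
exchange and plane-wave solitons for ferromagnetic exchange \cite{GA,Adh}. Raman-coupled
models were treated by multiscale expansions \cite{Mithun}. The most complete stability
study known to us is that of He and Lin \cite{HL}. Their numerical linear analysis shows that
the polar soliton is stable for $c_2>0$ and unstable for $c_2<c_0$, with a computed curve
dividing the range $c_0<c_2<0$.

In this paper we obtain that curve in closed form and prove nonlinear stability or instability
at every point of the parameter plane, including the boundaries. We also solve the global
problem: we find exactly when the local threshold is the threshold for being the ground state.
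This problem reduces to a two-component energy that is familiar from birefringent fibers. Its
linear thresholds, which come from P\"oschl-Teller spectra, and its local bifurcations are well
studied \cite{Akh,Yang,YY}, but they do not exclude distant states of lower energy. We exclude
such states by an exact sum-of-squares identity together with a sharp bound on the shape of
two-component solitons. To our knowledge the identity, the bound and the resulting tricritical
point are new. The dynamical arguments adapt established methods, which are credited where used.

Section II introduces the model. Section III treats the ground state, and Sec.~IV treats stability
and manifold mixing. Section V is a summary.

\section{Hamiltonian}

We use the mean-field energy of Ref.~\cite{LY},
\begin{equation}
H=\int\Big[\Psi^\dagger\big(-\tfrac12\partial_x^2+i\alpha\hat f_y\partial_x\big)\Psi
+\tfrac{c_0}2\rho^2+\tfrac{c_2}2|\mathbf F|^2\Big]dx ,
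\end{equation}
where $\rho=\Psi^\dagger\Psi$, $\mathbf F=\Psi^\dagger\hat{\mathbf f}\Psi$ and $\int\rho\,dx=1$.
Throughout, $c_0<0$ and $\alpha\neq0$. With $k=|c_0|/2$, the polar soliton is
\begin{equation}\label{sol}
\Psi=\sqrt{k/2}\,\sech(kx)
\Big(\tfrac{\sin\alpha x}{\sqrt2},\ \cos\alpha x,\ -\tfrac{\sin\alpha x}{\sqrt2}\Big)^Te^{-i\mu t},
\qquad \mu=-\tfrac12(k^2+\alpha^2).
\end{equation}

Following Ref.~\cite{LY} we pass to the helical frame,
$\Psi=\sqrt{k/2}\,e^{i\alpha^2t/2}e^{i\alpha x\hat f_y}\phi(kx,k^2t/2)$.
We write $\phi\in\mathbb C^3$ in the Cartesian basis $(e_1,e_2,e_3)=(\hat z,\hat x,\hat y)$.
The spin density in this frame is $F=-i\bar\phi\times\phi$, and $|F|^2=|\phi|^4-|\phi\cdot\phi|^2$.
In the scaled variables the Gross-Pitaevskii equation reads
\begin{equation}\label{gp}
i\phi_t=-\phi''+\delta\phi_3e_3-2(1+\gamma)|\phi|^2\phi+2\gamma(\phi\cdot\phi)\bar\phi,
\qquad \gamma=\frac{c_2}{c_0},\quad \delta=\frac{4\alpha^2}{c_0^2}>0 .
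\end{equation}
It is globally well posed in $H^1(\mathbb R)$, by the usual contraction argument and the
Gagliardo-Nirenberg inequality. It conserves
\begin{equation}
E=\int\big(|\phi'|^2+\delta|\phi_3|^2-|\phi|^4-\gamma|F|^2\big),\qquad
N=\int|\phi|^2,\qquad M=\int F_3 .
\end{equation}
The physical normalization is $N=2$, and then $H=k^2E/4-\alpha^2/2$. The quantity $M$ is the
magnetization along the SOC axis.

The soliton (\ref{sol}) becomes $e^{it}Qe_1$ with $Q=\sech x$. It has $E=-2/3$ and $M=0$. Its
symmetry orbit is
\[
\cO=\{e^{i\vartheta}Q(\cdot-y)(e_1\cos\varphi+e_2\sin\varphi):\ \vartheta,y,\varphi\in\mathbb R\}.
\]
Let $D(\phi)$ be the $H^1$ distance from $\phi$ to $\cO$. The soliton is \emph{stable} if
$\sup_{t\ge0}D(\phi(t))\to0$ as $D(\phi(0))\to0$, and \emph{unstable} otherwise. A \emph{ground state}
is a minimizer of $E$ at $N=2$ and $M=0$.

For $\gamma>0$, which is the ferromagnetic sign, define $s>1$, $\beta$ and $\delta_0$ by
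\begin{equation}
s(s+1)=2+4\gamma=2\beta,\qquad \delta_0=s^2-1 .
\end{equation}
Thus $\gamma=1$ corresponds to $s=2$. For $\gamma\le0$ put $\delta_0=0$.

We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ product and $\|\cdot\|$ for the $H^1$ norm.
Two classical facts about the scalar soliton will be used.
\begin{itemize}
\item[(A)] The minimum of $\int(f'^2-f^4)$ at $\int f^2=2$ is $-2/3$. Nonnegative minimizing sequences
converge to $Q$ in $H^1$ after translations \cite{CL}.
\item[(B)] Let $L_-=-\partial_x^2+1-2Q^2$ and $L_+=-\partial_x^2+1-6Q^2$. Then $L_-Q=0=L_+Q'$, and $L_-$
is $H^1$-coercive on $Q^\perp$. The operator $L_+$ is nonnegative on $Q^\perp$ and coercive on
$\{Q,Q'\}^\perp$. The linear flow $f_t=L_-g$, $g_t=-L_+f$ grows at most polynomially in $H^1$ \cite{W}.
\end{itemize}

\begin{lemma}\label{mix}
Suppose that along a sequence $N\to2$, $\limsup E\le-2/3$ and $\|F\|_2\to0$. Then $D\to0$.
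\end{lemma}
\begin{proof}
Write
\begin{equation}\label{split}
E=\int\big[(|\phi|')^2-|\phi|^4\big]+\int\big[|\phi'|^2-(|\phi|')^2\big]+\delta\|\phi_3\|_2^2-\gamma\|F\|_2^2 .
\end{equation}
The second and third terms are nonnegative. By (A) they tend to zero, and $|\phi|\to Q$ in $H^1$ after
translations. Any weak limit $\phi_\infty$ has $|\phi_\infty|=Q$, so that
$\|Q'\|_2\le\|\phi_\infty'\|_2\le\lim\|\phi'\|_2=\|Q'\|_2$. Hence the convergence is strong and
$\phi_\infty=Q\mathbf e$ with a constant unit vector $\mathbf e\perp e_3$. Since $F=0$ in the limit,
$\mathbf e$ is real up to a phase.
\end{proof}

Next let $S=E+N$ and $S_0=S(Qe_1)$. For $\phi=Qe_1+f+ig$ with real vector fields $f,g$,
\begin{align}
S-S_0={}&\langle L_+f_1,f_1\rangle+\langle L_-g_1,g_1\rangle+\langle L_-f_2,f_2\rangle+\langle Bg_2,g_2\rangle
\nonumber\\
&+\langle(L_-+\delta)f_3,f_3\rangle+\langle(B+\delta)g_3,g_3\rangle+O(\|f+ig\|^3),\label{hess}
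\end{align}
where
\begin{equation}
B=L_--4\gamma Q^2=L_++4(1-\gamma)Q^2 .
\end{equation}
For $\gamma>0$ the lowest eigenvalue of $B$ is $-\delta_0$, with the positive eigenfunction $Q^s$.
For $\gamma\le0$ we have $B\ge0$.

\begin{lemma}\label{local}
If $\gamma<1$ and $\delta>\delta_0$, then $D^2\le C\,[S-S_0+C(N-2)^2+CM^2]$ in a neighborhood of $\cO$.
\end{lemma}
\begin{proof}
By the symmetries we may assume $f_1\perp Q'$ and $g_1,f_2\perp Q$. The last two forms in (\ref{hess})
are coercive. On $Q^\perp$, (B) gives $\langle Bg_2,g_2\rangle\ge4(1-\gamma)\|Qg_2\|_2^2$. Also
$\langle Bg_2,g_2\rangle\ge\|g_2\|^2-C\|Qg_2\|_2^2$, so $B$ is coercive on $Q^\perp$. The two remaining
directions are controlled by $N-2=2\langle Q,f_1\rangle+O(D^2)$ and $M=2\langle Q,g_2\rangle+O(D^2)$.
\end{proof}

\section{Solitonic ground states}

We first define the tricritical point. Put
$I_a=\int_0^1(1-t^2)^adt=\sqrt\pi\,\Gamma(a+1)/[2\Gamma(a+\frac32)]$ and
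\begin{equation}
\zeta(t)=\frac1{I_{s-1}}\int_0^t(1-y^2)^{s-1}dy,\qquad
\theta=\int_0^1\zeta^2dt=1-\frac{I_{2s-1}}{sI_{s-1}^2},
\end{equation}
where the last expression follows from two integrations by parts. Let
\begin{equation}
K=s(s^2+s+1),\qquad \Lambda=K\theta-(2s+1).
\end{equation}

We shall use an elementary \emph{ratio principle}. If $\varrho_1,\varrho_2$ are probability densities on
an interval and $\varrho_1/\varrho_2$ is nondecreasing, then the distribution function of $\varrho_1$ lies
below that of $\varrho_2$. It shows that $\theta$ is nondecreasing in $s$, while $(2s+1)/K$ is strictly
decreasing. At $s=1$ these two numbers are $1/3$ and $1$. At $s=2$ they are $17/35$ and $5/14$. Therefore
$\Lambda$ changes sign exactly once, from negative to positive, at the root $s_*\in(1,2)$ of
\begin{equation}\label{tri}
(s^2+s+1)\,I_{2s-1}=(s-1)(s+1)^2\,I_{s-1}^2 .
\end{equation}
We set $\gamma_*=(s_*^2+s_*-2)/4$. Tabulated values of $\Gamma$ give $s_*\approx1.72$ and
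$\gamma_*\approx0.67$. These approximations are not used in the proofs.

\begin{theorem}\label{T1}
(a) For $\gamma\le0$ the set of ground states is $\cO$. For $\gamma<0$ this remains true when $M$ is not fixed.

(b) For $0<\gamma\le1$ there is a number $\delta_c\in[\delta_0,\ \delta_0+(s^4-s)/4]$ such that the polar
soliton is a ground state exactly when $\delta\ge\delta_c$. Moreover,
\begin{equation}
\delta_c=s^2-1\quad\Longleftrightarrow\quad\gamma\le\gamma_* .
\end{equation}
For $\delta<\delta_c$ ground states exist, and all of them have $F\not\equiv0$.

(c) For $0<\gamma<1$ and $\delta>\delta_c$ the set of ground states is $\cO$. If $\gamma\le\gamma_*$, this also
holds at $\delta=\delta_c$, and the ground states converge to $\cO$ as $\delta\uparrow\delta_c$. If
$\gamma_*<\gamma<1$, they stay a positive distance from $\cO$ as $\delta\uparrow\delta_c$.

(d) For $\gamma>1$ the polar soliton is never a ground state.
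\end{theorem}

In the next four subsections we assume $0<\gamma\le1$, that is, $1<s\le2$.

\subsection{Reduction to two components}

For real $u,v$ let
\begin{equation}
\cE(u,v)=\int_{\mathbb R}\big(u'^2+v'^2+\delta v^2-u^4-v^4-2\beta u^2v^2\big).
\end{equation}
Let $\cE_*\le-2/3$ be its infimum at $\int(u^2+v^2)=2$. The state $ue_1+ive_3$ has $M=0$ and $E=\cE(u,v)$.

Conversely, given $\phi$, put $\phi_\pm=(\phi_1\mp i\phi_2)/\sqrt2$, $u_\pm=\sqrt2|\phi_\pm|$ and $v=|\phi_3|$.
Then
\[
|\phi|^2=\tfrac12(u_+^2+u_-^2)+v^2,\qquad F_3=\tfrac12(u_+^2-u_-^2),\qquad
F_1^2+F_2^2\le2v^2(u_+^2+u_-^2).
\]
Taking moduli does not increase the kinetic energy, so
\begin{equation}\label{red}
E(\phi)\ge\tfrac12\big[\cE(u_+,v)+\cE(u_-,v)\big]+(1-\gamma)\|F_3\|_2^2,
\qquad \int(u_\pm^2+v^2)=N\pm M .
\end{equation}
Hence the ground-state energy equals $\cE_*$.

\begin{lemma}\label{exist}
Suppose that along a sequence $\int(u^2+v^2)\to2$ and $\limsup\cE\le\cE_*$. Then $\cE\to\cE_*$, and a subsequence
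of the symmetric decreasing rearrangements converges in $L^2$ to a minimizer.
\end{lemma}
\begin{proof}
Rearrangement preserves the $L^p$ norms, does not increase the kinetic energy, and does not decrease $\int u^2v^2$
\cite{LL}. The rearranged sequence is bounded in $H^1$ and satisfies $u^2+v^2\le C/|x|$. A subsequence therefore
converges weakly in $H^1$ and strongly in $L^4$. The limit has mass at most $2$ and energy at most
$\liminf\cE\le\cE_*<0$. If its mass were below $2$, multiplying it by a constant greater than one would give mass $2$
and energy below $\cE_*$. So no mass is lost and the limit is a minimizer.
\end{proof}

Consider a symmetric decreasing minimizer. Its component $u$ is nonzero, since $\cE(0,v)\ge-2/3+2\delta$. If $v=0$,
the minimizer is $(Q,0)$. Otherwise, for some multiplier $\lambda$,
\begin{equation}\label{ode}
u''=(\lambda-2u^2-2\beta v^2)u,\qquad v''=(\lambda+\delta-2v^2-2\beta u^2)v .
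\end{equation}
Both components are then positive, by uniqueness for linear differential equations. They tend to zero at infinity
together with their first derivatives.

\subsection{An exact energy identity}

For any even real pair in $H^1$ with mass $2$, introduce the accumulated masses
\[
p(x)=\int_0^xu^2,\qquad r(x)=\int_0^xv^2,\qquad n=p(\infty),\qquad m=r(\infty),
\]
so that $n+m=1$. In the spirit of Bogomolny's completion of squares \cite{Bog}, define
\begin{equation}
\Sigma=\int_0^\infty\Big\{\big[u'+(p+s^2r)u\big]^2+\big[v'+(sp+r)v\big]^2\Big\}dx,
\qquad J=\int_0^\infty r^2u^2dx .
\end{equation}
Integration by parts turns the cross terms of $\Sigma$ into $-\int_0^\infty[u^4+v^4+(s^2+s)u^2v^2]$. This is exactly
the interaction energy on the half-line. Hence
\[
\tfrac12\cE=\Sigma+\delta m-\int\big[(p+s^2r)^2dp+(sp+r)^2dr\big].
\]
The last integrand equals $d(\frac13p^3+s^2p^2r+spr^2+\frac13r^3)+(s^4-s)r^2dp$. Using $s^4-s=(s-1)K$,
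$\frac13(n^3+m^3)=\frac13-n^2m-nm^2$ and $1-n^2=m(2n+m)$, we obtain
\begin{equation}\label{id}
\tfrac12\cE+\tfrac13=\Sigma+(\delta-\delta_0)m+(s-1)\big[(2s+1)nm^2+(s+1)m^3-KJ\big].
\end{equation}
The global problem is thus reduced to an upper bound on $J$.

\subsection{A sharp bound on the soliton shape}

\begin{lemma}\label{shape}
Let $1<s\le2$, $\delta>0$ and $c=s^2/2$. Every positive, even $H^1$ solution of (\ref{ode}) that is nonincreasing
on $[0,\infty)$ satisfies
\begin{equation}\label{J}
J\le\theta nm^2+c\,(\theta-\tfrac13)m^3 .
\end{equation}
\end{lemma}
\begin{proof}
On $x\ge0$ put $U=u^2$, $V=v^2$, $z=V/U$, $a=-u'/u$ and $b=-v'/v$.

\emph{Step 1: $b\ge a$.} The Wronskian $W=uv(b-a)$ vanishes at $0$ and at $\infty$, and
\[
W'=uv\,[4\gamma(U-V)-\delta].
\]
Suppose that $W<0$ on a maximal interval $(x_1,x_2)$, with $x_2\le\infty$. Then $W'(x_1)\le0$, so
$4\gamma(U-V)\le\delta$ at $x_1$. On the interval $z$ increases, so the positive part $(U-V)_+=U(1-z)_+$ is
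nonincreasing. Therefore $W'\le0$ on the whole interval, which contradicts $W(x_2)=0$. Thus $b\ge a$, and $z$ is
nonincreasing.

\emph{Step 2: $b\le sa$.} Let $\Delta=\lambda-a^2-U$. Equation (\ref{ode}) gives $(U\Delta)'=2\beta VU'$, and
$U\Delta\to0$ at infinity. Hence
\begin{equation}\label{Delta}
U\Delta=2\beta\int_x^\infty V|U'|\,dx,\qquad\text{while}\qquad a'=U+2\beta V-\Delta .
\end{equation}
Since $z$ is nonincreasing, $\Delta\le\beta V$. It follows that $U\Delta'=(2\beta V-\Delta)U'\le0$.

The function $Y=u^sv(sa-b)=u^sv'-su^{s-1}u'v$ vanishes at $0$ and at $\infty$. Using (\ref{Delta}) and
$b'=b^2-\lambda-\delta+2V+2\beta U$, we find
\[
Y'=u^sv\,\big[(s^2-s)\Delta+(2\beta s-2)V+\delta-\delta_0\lambda\big].
\]
The terms in $U$ have canceled because $2\beta=s^2+s$. The bracket is nonincreasing, so $Y$ first rises and then
falls. Therefore $Y\ge0$. This means that $b\le sa$, or equivalently that $V/U^s$ is nondecreasing.

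Inserting this monotonicity in (\ref{Delta}) gives $\Delta\ge2\beta V/(s+1)=sV$. Altogether,
\begin{equation}\label{ap}
U+\beta V\le a'\le U+s^2V .
\end{equation}

\emph{Step 3: comparison in a mass coordinate.} Use $X=p+cr\in[0,\ell)$ as the coordinate, where $\ell=n+cm$. Since
$c\le\beta$ and $s^2=2c$, (\ref{ap}) gives
\[
\frac{da}{dX}\ge1,\qquad X\le a\le X+cr .
\]
Also $-dU/dX=2a/(1+cz)$ is nondecreasing, and $U\to0$ as $X\to\ell$. This has two consequences. First, $U$ is concave
in $X$, so $U/U(0)\ge1-X/\ell$. Second, integration from $X$ to $\ell$ gives
\begin{equation}\label{Ulow}
(1+cz)\,U\ge(\ell-X)(2a+\ell-X).
\end{equation}
By Step 2 and $s\le2$, we have $z/z(0)\ge[U/U(0)]^{s-1}\ge1-X/\ell$. By Step 1, $r\le z(0)X$. Hence
\[
(a-X)(\ell-X)\le cr(\ell-X)\le czX\ell\le czX(2a+\ell-X).
\]
Adding $X(2a+\ell-X)$ to both ends gives $a(\ell+X)\le(1+cz)X(2a+\ell-X)$. With (\ref{Ulow}) this yields
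\[
\frac{a}{U(1+cz)^2}\le\frac{X}{\ell^2-X^2}.
\]
Now $dr/dX=z/(1+cz)$ and $b-a\le(s-1)a$, so
\[
\frac{d}{dX}\ln\frac{dr}{dX}=-\frac{2(b-a)}{U(1+cz)^2}\ge-\frac{2(s-1)X}{\ell^2-X^2}.
\]
Thus $(dr/dX)/(\ell^2-X^2)^{s-1}$ is nondecreasing. The ratio principle gives $r\le m\,\zeta(X/\ell)$. Finally,
\[
J=\int r^2dX-\tfrac c3m^3\le\theta m^2\ell-\tfrac c3m^3,
\]
which is (\ref{J}).
\end{proof}

By (\ref{id}) and (\ref{J}), a symmetric decreasing minimizer with $m>0$ satisfies
\begin{equation}\label{key}
0\ge\tfrac12\cE_*+\tfrac13\ge(\delta-\delta_0)m+(s-1)\big[-\Lambda nm^2+\Xi m^3\big],
\qquad \Xi=s+1-\tfrac{s^2}2K(\theta-\tfrac13).
\end{equation}
Suppose that $\gamma\le\gamma_*$, so that $\Lambda\le0$. Then
\[
K(\theta-\tfrac13)\le2s+1-\tfrac13K=2-\tfrac13(s-1)^2(s+3)\le2-\tfrac43(s-1)^2 .
\]
With $y=s^2-s$ this gives $\Xi\ge1-y+\frac23y^2>0$. For $\delta\ge\delta_0$ the right side of (\ref{key}) is then
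positive, which is impossible. We conclude:
\begin{equation}\label{only}
\text{if $\gamma\le\gamma_*$ and $\delta\ge\delta_0$, then $(Q,0)$ is the only symmetric decreasing minimizer of $\cE$.}
\end{equation}

\subsection{The optimal trial family}

We now show that $\gamma_*$ cannot be increased. Let $\chi=Q^s/\sqrt{I_{s-1}}$, so that $\int_0^x\chi^2=\zeta(\tanh x)$.
Let $q$ be the even solution of
\begin{equation}\label{q}
q''+2Q^2q=-s^2\chi^2,\qquad 2\int_0^\infty Q^2q\,dx=-1 .
\end{equation}
The normalization can be met because the even homogeneous solution $1-x\tanh x$ contributes $1$ to the left side of
the second equation. The function $q$ grows at most linearly, so $Qq$ decays exponentially. Define
\begin{equation}
\Phi_\xi=(u,v)=\kappa_\xi\,\big(Q+\xi^2Qq,\ \xi\chi\big),
\end{equation}
where $\kappa_\xi=1+O(\xi^4)$ makes the mass equal to $2$.

For this pair $m=\xi^2+O(\xi^6)$ and $J=\theta\xi^4+O(\xi^6)$. In $L^2$ we have $v'+(sp+r)v=O(\xi^3)$ and
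\[
u'+(p+s^2r)u=\xi^2Q\Big[q'+2\int_0^xQ^2q+s^2\zeta(\tanh x)\Big]+O(\xi^4).
\]
The bracket vanishes by (\ref{q}). So $\Sigma=O(\xi^6)$, and (\ref{id}) gives
\begin{equation}\label{trial}
\cE(\Phi_\xi)=-\tfrac23+2(\delta-\delta_0)\xi^2-2(s-1)\Lambda\,\xi^4+O(\xi^6).
\end{equation}

For later use, differentiation and (\ref{q}) show that $\Omega=2q'\tanh x-2Q^2q-s\chi^2$ is constant. Therefore
\begin{equation}\label{Lq}
L_+(Qq)=Q\,(-q''+2q'\tanh x-4Q^2q)=(2\beta\chi^2+\Omega)\,Q .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

(a) For $\gamma\le0$, (\ref{split}) and (A) give $E\ge-2/3+|\gamma|\,\|F\|_2^2$ at $N=2$. Equality $E=-2/3$ forces
$\phi=Q(\cdot-y)\mathbf e$ with a constant $\mathbf e\perp e_3$. Then $F=0$, either because $\gamma<0$ or because $M=0$.
Hence $\phi\in\cO$.

(b) The infimum $\cE_*$ is continuous and nondecreasing in $\delta$. The trivial bounds $J\le nm^2$ and $nm\le1/4$ in
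(\ref{id}) show that $\cE_*=-2/3$ for $\delta\ge\delta_0+(s^4-s)/4$. Equation (\ref{trial}) shows that $\cE_*<-2/3$ for
$\delta<\delta_0$. This defines $\delta_c$ and gives the stated range.

If $\gamma\le\gamma_*$, then $\delta_c=\delta_0$ by (\ref{only}). If $\gamma>\gamma_*$, then $\Lambda>0$, and (\ref{trial})
gives $\cE_*<-2/3$ at $\delta=\delta_0$. Hence $\delta_c>\delta_0$. Ground states exist by (\ref{red}) and Lemma \ref{exist}.
For $\delta<\delta_c$ they have $F\not\equiv0$, since $F\equiv0$ implies $E\ge-2/3$.

(c) Let $0<\gamma<1$, and let either $\delta>\delta_c$, or $\delta=\delta_c$ with $\gamma\le\gamma_*$. Every symmetric
decreasing minimizer of $\cE$ then has $v=0$. In the first case this follows from
$\cE\ge-2/3+(\delta-\delta_c)\|v\|_2^2$, and in the second case from (\ref{only}). We claim that
\begin{equation}\label{cpt}
N\to2,\quad M\to0,\quad \limsup E\le-\tfrac23\qquad\Longrightarrow\qquad D\to0 .
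\end{equation}
Indeed, by (\ref{red}) and Lemma \ref{exist}, both pairs $(u_\pm,v)$ are minimizing sequences, $\|F_3\|_2\to0$, and
$\|v\|_2\to0$. The sequence is bounded in $H^1$, so $\|F\|_2\to0$, and Lemma \ref{mix} applies.

Uniqueness follows from (\ref{cpt}). So does the convergence for $\gamma\le\gamma_*$, because ground states with
$\delta\uparrow\delta_c$ form a minimizing sequence for the problem at $\delta_c$.

For $\gamma_*<\gamma<1$, fix $\delta'\in(\delta_0,\delta_c)$. Lemma \ref{local} at $\delta'$ gives a neighborhood of $\cO$
in which $E\ge-2/3$ whenever $N=2$, $M=0$ and $\delta\ge\delta'$. Ground states with $\delta'\le\delta<\delta_c$ must lie
outside it.

(d) When $\phi_3=0$,
\begin{equation}\label{pm}
E=\int\Big\{\sum_\pm\big[|\phi_\pm'|^2-(1+\gamma)|\phi_\pm|^4\big]-2(1-\gamma)|\phi_+\phi_-|^2\Big\}.
\end{equation}
Place a scalar soliton of mass $1$ in each of $\phi_\pm$ and move the two apart. Then $M=0$, and $E$ tends to
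$-(1+\gamma)^2/6$, which is below $-2/3$ for $\gamma>1$. \hfill$\square$

\medskip
The metastable window opens slowly. Just above $\gamma_*$ we still have $\Xi>0$. Letting $\delta\uparrow\delta_c$ in
(\ref{key}) gives $0<\delta_c-\delta_0\le(s-1)\Lambda^2/(4\Xi)=O((\gamma-\gamma_*)^2)$.

\section{Dynamics}

As in Ref.~\cite{LY}, we measure manifold mixing by $P(t)=\int|\mathbf F|\,dx$. In the scaled variables $P=\frac12\int|F|$.

\begin{theorem}\label{T2}
The polar soliton is stable if and only if
\begin{equation}
\gamma<1\ \text{ and }\ \delta>\delta_0,\qquad\text{or}\qquad 0<\gamma\le\gamma_*\ \text{ and }\ \delta=\delta_0 .
\end{equation}
When it is stable, $\sup_{t\ge0}P(t)\to0$ as the initial perturbation tends to zero. When it is unstable, there is a
$P_0>0$ such that some arbitrarily small perturbations lead to $\sup_{t\ge0}P(t)\ge P_0$.
\end{theorem}

\subsection{Stability and mixing}

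For $\gamma<1$ and $\delta>\delta_0$, stability follows from Lemma \ref{local} and the conservation of $S$, $N$ and $M$.
For $0<\gamma\le\gamma_*$ and $\delta=\delta_0$, it follows from (\ref{cpt}) by the argument of Cazenave and Lions \cite{CL}.
Namely, if solutions $\phi^j$ satisfy $D(\phi^j(0))\to0$, then (\ref{cpt}) applies to $\phi^j(t_j)$ for any times $t_j$.

The density $F$ is quadratic in $\phi$ and vanishes on $\cO$. Hence $P\le CD$ near $\cO$, which proves the claim about $P$
in the stable case. In the unstable case there are solutions with $D(\phi^j(0))\to0$ and $D(\phi^j(t_j))\ge\epsilon>0$.
By Lemma \ref{mix}, $\|F\|_2$ stays bounded away from zero at the times $t_j$. So does $P$, because
$\|F\|_2^2\le2\|\phi\|_\infty^2P$ and the $H^1$ norms are bounded.

It remains to prove instability at all other parameter values.

\subsection{Exponential instability and splitting}

Consider the two cases (i) $\delta<\delta_0$ and (ii) $\gamma>1$. We restrict (\ref{gp}) to an invariant subspace with $u$ even.
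In case (i) it is $\phi=ue_1+we_3$ with $w$ even. In case (ii) it is $\phi=ue_1+we_2$ with $w$ odd.

In the frame rotating with the soliton, the linearization splits into the scalar flow of (B) and a transverse flow $G(t)$ for
$w=f+ig$,
\[
f_t=\mathcal Bg,\qquad g_t=-\mathcal Af .
\]
Here $(\mathcal A,\mathcal B)=(L_-+\delta,\,B+\delta)$ in case (i), and $(\mathcal A,\mathcal B)=(L_-,B)$ in case (ii). In both
cases $\mathcal A$ is positive and invertible on the relevant parity class. Also $\langle\mathcal Bg_0,g_0\rangle<0$, with
$g_0=Q^s$ in case (i) and $g_0=Q'$ in case (ii).

We use the convexity argument of Laval, Mercier and Pellat \cite{LMP}. Let $Z(t)=\langle\mathcal A^{-1}g,g\rangle$. Start from
$g_0$ and $f_0=-\nu\mathcal A^{-1}g_0$, where $\nu>0$ is defined by $\nu^2Z(0)=-\langle\mathcal Bg_0,g_0\rangle$. The conserved
form $\langle\mathcal Af,f\rangle+\langle\mathcal Bg,g\rangle$ is then zero. Hence $\dot Z=-2\langle f,g\rangle$ and
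$\ddot Z=4\langle\mathcal Af,f\rangle$, so that $Z\ddot Z\ge\dot Z^2$. Thus $\ln Z$ is convex, with initial slope $2\nu$. The
exponential growth rate $\omega$ of $G(t)$ in $H^1$ therefore satisfies $0<\nu\le\omega<\infty$.

We pass to the nonlinear equation as Shatah and Strauss do \cite{SS}. The complexified operator $G(1)$ has a spectral point of
maximal modulus $e^\omega$, and such a point is an approximate eigenvalue. Take real or imaginary parts of approximate
eigenvectors. For every integer $\tau>0$ this gives a $w_\tau$ with
\[
\|G(t)w_\tau\|\le Ce^{\omega t}\quad(0\le t\le\tau),\qquad \|G(\tau)w_\tau\|\ge\tfrac14e^{\omega\tau},
\]
where $C$ does not depend on $\tau$.

Start the nonlinear flow from $u=Q$ and $w=\epsilon e^{-\omega\tau}w_\tau$. The full linearized flow is bounded by
$Ce^{3\omega t/2}$, and the nonlinear remainder is quadratic in $H^1$. For small $\epsilon$, Duhamel's formula and a continuity
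argument bound the deviation from the linear solution by $C\epsilon^2e^{2\omega(t-\tau)}$ for $t\le\tau$. Fixing $\epsilon$ small,
we get $\|w(\tau)\|\ge\epsilon/8$, while the initial perturbation tends to zero as $\tau\to\infty$.

In case (i), $D\ge\|w\|$. In case (ii), the second component of any element of $\cO$ is a multiple of some $Q(\cdot-y)$. The even
part of this function has at least the $H^1$ norm of its odd part. Indeed, the $H^1$ product of $Q(\cdot-y)$ with its mirror image
is $2\int Q(x-y)Q^3(x+y)\,dx>0$. Since $w$ is odd, this gives $D\ge\|w\|/\sqrt2$. The soliton is therefore unstable in both cases.

At $\gamma=1$ the components in (\ref{pm}) decouple. For every $\delta$, Eq.~(\ref{gp}) then has the exact solutions
\[
\phi_3=0,\qquad \phi_\pm=2^{-1/2}\,Q(x\mp2\epsilon t)\,e^{\pm i\epsilon x+i(1-\epsilon^2)t}.
\]
They start arbitrarily close to $\cO$ and split into two ferromagnetic solitons. So $\gamma=1$ is unstable.

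\subsection{Instability on the threshold}

The last case is $\gamma_*<\gamma<1$ with $\delta=\delta_0$, where the instability comes from the quartic term in (\ref{trial}).
We adapt the Lyapunov method of Ref.~\cite{GSS} and its degenerate versions \cite{Ohta,KO}.

Work in the invariant subspace $\phi=ue_1+ive_3$, with $u,v$ even and complex, and identify $\phi$ with $(u,v)$. Equation
(\ref{gp}) reads $i\phi_t=\cG(\phi)-\phi$, where $\cG=\frac12\nabla S$. From (\ref{trial}), (\ref{Lq}) and $(B+\delta_0)\chi=0$,
\begin{equation}\label{curve}
S(\Phi_\xi)=S_0-C_0\xi^4+O(\xi^6),\qquad \cG(\Phi_\xi)=\Omega\xi^2\Phi_\xi+O(\xi^3),\qquad C_0=2(s-1)\Lambda>0 .
\end{equation}
Both expansions are smooth in $\xi$ and may be differentiated. Put $T=\partial_\xi\Phi_\xi$. It is real and orthogonal to $\Phi_\xi$.

Assume that the soliton is stable, and take $\phi(0)=\Phi_{\xi_0}$ with $\xi_0>0$ small. Then $\phi(t)$ stays close to the circle
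$\{e^{i\vartheta}\Phi_0\}$. The implicit function theorem gives, for all $t\ge0$,
\[
\phi=e^{i(t+\vartheta)}(\Phi_\xi+\eta),\qquad \langle\eta,i\Phi_\xi\rangle=\langle\eta,T\rangle=0,
\]
with $\xi(t)$ and $\|\eta(t)\|$ uniformly small. Conservation of mass gives $\langle\eta,\Phi_\xi\rangle=-\frac12\|\eta\|_2^2$.

In this subspace the form (\ref{hess}) is coercive on the complement of $(Q,0)$, $(iQ,0)$ and $(0,\chi)$. Expanding about
$\Phi_\xi$ and using (\ref{curve}), we find
\[
S(\phi)-S_0\ge-2C_0\xi^4+C^{-1}\|\eta\|^2 .
\]
The left side is a negative constant. Hence $\|\eta\|\le C\xi^2$, and $\xi(t)\ge\xi_1$ for some $\xi_1>0$.

The equation of motion becomes
\[
i(\dot\xi T+\dot\eta)-\dot\vartheta(\Phi_\xi+\eta)=\cG(\Phi_\xi+\eta),
\]
and its right side is $O(\xi^2)$ in $H^{-1}$. Pairing it with $\Phi_\xi$ and with $iT$, and differentiating the orthogonality
conditions, gives $\dot\vartheta,\dot\xi=O(\xi^2)$. Pairing it with $T$ gives
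$\langle i\dot\eta,T\rangle=\langle\cG(\Phi_\xi+\eta),T\rangle$. Since the derivative of $\cG$ is symmetric,
\begin{align*}
\frac d{dt}\langle i\eta,T\rangle
&=\tfrac12\partial_\xi S(\Phi_\xi)+\langle\partial_\xi\cG(\Phi_\xi),\eta\rangle+O(\|\eta\|^2)
+\dot\xi\,\langle i\eta,\partial_\xi T\rangle\\
&=-2C_0\xi^3+O(\xi^4).
\end{align*}
Here we used $\partial_\xi\cG(\Phi_\xi)=2\Omega\xi\Phi_\xi+O(\xi^2)$ and $\langle\eta,\Phi_\xi\rangle=O(\xi^4)$. The derivative is
thus at most $-C_0\xi_1^3$ for all $t\ge0$. This contradicts the boundedness of $\langle i\eta,T\rangle$, and Theorem \ref{T2} is
proved. \hfill$\square$

\subsection{Comparison with earlier results}

In terms of the chemical potential in (\ref{sol}), the boundary $\delta=\delta_0$ is
\begin{equation}
\alpha^2=-2\mu\,(1-s^{-2}),\qquad s=\tfrac12\Big(\sqrt{9+16c_2/c_0}-1\Big).
\end{equation}
This is the dividing curve studied numerically by He and Lin \cite{HL}. It ends at $c_2=c_0$, $\alpha^2=-3\mu/2$. This explains
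their observation that one coordinate of the end point is set by $c_0$ and the other by $\mu$.

Equation (\ref{gp}) is Galilean invariant, and the moving soliton of Ref.~\cite{LY} is a boost of $e^{it}Qe_1$. Theorem \ref{T2}
therefore applies to it at every velocity.

Our results also correct the picture of spontaneous mixing in Ref.~\cite{LY}. The soliton (\ref{sol}) is stationary, so without a
perturbation $P(t)$ vanishes identically. The nonzero rate of spin polarization obtained there comes from a spin-current formula that
omits the SOC term. With that term included, the current involves the director in the helical frame, which is constant. The
simulations of Ref.~\cite{LY} have $\gamma<0$. In that regime every solution with $N=2$ obeys $|\gamma|\int|F|^2\le E+2/3$ at all
times, so mixing is limited by the energy of the perturbation.

\section{Summary}

We have proved a necessary and sufficient condition for the nonlinear stability of the helical polar soliton, and shown that small
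perturbations cause finite manifold mixing exactly when this condition fails. For $c_0<c_2<0$ the soliton is stabilized by SOC above
$\alpha^2=c_0^2(s^2-1)/4$. It is the unique zero-magnetization ground state, up to symmetries, on and above this line precisely when
$c_2/c_0\le\gamma_*$, with $\gamma_*$ given by Eq.~(\ref{tri}). For $\gamma_*<c_2/c_0<1$ the transition is of first order, and the
soliton is unstable on the line and metastable just above it. In that range we have bounded the first-order line $\delta_c$ but have
not found it in closed form.

\end{document}
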